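\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
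\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\title{A Short Proof of Breuil's Lattice Conjecture for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chan's theorem that Breuil's lattice conjecture holds in higher Hodge--Tate weights for $\GL_2(K)$, with $K/\Q_p$ unramified. We obtain the same explicit formula for the lattice in terms of Breuil--Kisin modules, under somewhat weaker genericity conditions.

There are two inputs. The first is a description of all lattices in a locally algebraic type, which we deduce from the action of the Lie algebra on its algebraic factor. The second is one relation $xy=p\cdot(\text{unit})$ for each relevant embedding, which says that the residue of Kisin's connection has determinant zero. No presentation of a deformation ring of higher weight is needed.
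\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Breuil's lattice conjecture}
Let $K$ be an unramified extension of $\Q_p$. A $p$-adic Langlands correspondence for $\GL_2(K)$ is expected to occur in completed cohomology, as it does when $K=\Q_p$ \cite{Eme}. This would force the Hecke eigenspaces, as representations of $\GL_2(K)$, to be determined by local Galois representations. Breuil's lattice conjecture is one consequence of this expectation.

Let $F$ be a CM field with completion $F_\wp=K$. Let $r\colon G_F\to\GL_2(\OO)$ be an automorphic representation satisfying the Taylor--Wiles hypotheses, and let $\widetilde H[\mathfrak p]$ be its eigenspace in the integral completed cohomology of a definite unitary group (see \S\ref{global}). Suppose that $\rho=r|_{G_K}$ is potentially crystalline, with Hodge--Tate weights $\lambda$ and tame inertial type $\tau$. The locally algebraic type $\sigma(\lambda,\tau)$ of $\GL_2(\OO_K)$ then embeds in $\widetilde H[\mathfrak p][1/p]$, and its intersection with $\widetilde H[\mathfrak p]$ is a lattice $\sigma^\circ(\lambda,\tau)$. In the potentially Barsotti--Tate case, Breuil \cite{Bre} conjectured a local formula for this lattice, and Emerton, Gee and Savitt \cite{EGS} proved it. The extension to higher weights is due to Chan \cite[Theorems 1.1.1 and 5.3.2]{Chan}, and we reprove it in the following form.

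\begin{theorem}[Theorem \ref{main}]\label{intromain}
Suppose that $1\le\lambda_{j,1}-\lambda_{j,2}\le\ell$ at every embedding $j$, that $\rb$ is $(3\ell+2)$-generic, and that $\tau$ is $(\ell+3)$-generic. Up to homothety,
\[\sigma^\circ(\lambda,\tau)=\sum_{\kappa\in\JH(\ov\sigma(\lambda,\tau))}\varpi_\rho(\kappa)\,\sigma_\kappa .\]
Here $\sigma_\kappa$ is a suitably normalized lattice with cosocle $\kappa$, and $\varpi_\rho(\kappa)$ is an explicit product of coefficients of the Frobenius of the Breuil--Kisin module of $\rho$. In particular, the homothety class of $\sigma^\circ(\lambda,\tau)$ depends only on $\rho$.
\end{theorem}

The corresponding bounds in \cite{Chan} are $4\ell+1$ for $\rb$ and $5\ell+1$ for $\tau$. That paper contains the only earlier proof known to us. Like it, we follow the strategy of \cite{EGS} and compare the patched modules of neighbouring lattices. What we change are the two local inputs, which take up most of that proof. The other theorems of \cite{Chan} are neither used nor reproved here.

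\subsection{Representation theory result}
The constituents of $\ov\sigma(\lambda,\tau)$ form a box in the extension graph of \cite{LMS,LLHLM20}.

\begin{theorem}[Theorem \ref{lattices}]
Let $\kappa,\kappa'$ be adjacent in this box. After scaling, $p\sigma_{\kappa'}\subset\sigma_\kappa\subset\sigma_{\kappa'}$. The constituents of $\sigma_{\kappa'}/\sigma_\kappa$ are the weights nearer to $\kappa'$ than to $\kappa$, and those of $\sigma_\kappa/p\sigma_{\kappa'}$ are the remaining ones.
\end{theorem}

For tame types this is in \cite[\S5]{EGS}. In \cite{Chan} it is derived from a structure theorem for multiplicity-free mod $p$ representations of $\GL_2(\OO_K)$, together with a patching argument for an auxiliary Galois representation, modelled on \cite{LLHLM20}.

Our proof is local. The image of the group algebra is a graduated order in the sense of Plesken \cite{Ple}, and it defines an integral metric on the box. Transposition shows that the metric determines the lattices, and the known $\Ext^1$ groups show that it is a path metric. These are standard methods for graduated orders; compare \cite{Eis}, where an involution is used in the same way. It remains to show that every edge has length one. The first congruence subgroup acts through $p$ times the Lie algebra, and this joins weights two steps apart at total cost at most two, which is enough. This action of the Lie algebra on lattices also appears in \cite[\S7]{BHHMS}.

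\subsection{Galois deformation ring result}
In \cite{Chan} the ring $R^{\lambda,\tau}_{\rb}$ is computed by solving all the height and monodromy equations up to an error term, applying Elkik's approximation theorem, and counting components with the Breuil--M\'ezard conjecture. This extends \cite{BHHMS,Wang}. The lattice conjecture needs much less.

\begin{theorem}[Theorem \ref{xy}]
Suppose that the box contains the edge $\{0,1\}$ in the direction $j$, in coordinates centred at $\rb$. Then two coefficients $x_j,y_j\in R^{\lambda,\tau}_{\rb}$ of the universal Frobenius satisfy $x_jy_j=p\cdot(\text{unit})$.
\end{theorem}

Up to a small error, Kisin's connection is a rank two system with simple poles at $0$, $-p$ and $\infty$, that is, a hypergeometric system. The residues at $0$ and $\infty$ are triangular, and the residue at $-p$ is singular. Its determinant gives the relation. The method of estimating the error goes back to \cite{LLHLM18}. To see where $x_j$ and $y_j$ do not vanish, we compare with a formally smooth Barsotti--Tate ring through \'etale $\varphi$-modules, as is done in \cite[\S3.6]{LLHLM20}, \cite{Le} and \cite{Chan}.

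\subsection{Notation}
Let $k$ be the residue field of $K$, of cardinality $q=p^f$. Put $G=\GL_2(\OO_K)$, and let $Z_1=1+p\OO_K$, viewed in the centre of $G$. The coefficient field $E/\Q_p$ is finite and sufficiently large, with integers $\OO$, uniformizer $\varpi_E$ and residue field $\F\supset\F_{q^2}$. A bar denotes reduction modulo the uniformizer, and all lattices are $G$-stable. The embeddings of $K$ are indexed by $\J=\Z/f\Z$, the $j$th being the $0$th composed with the $j$th power of Frobenius. Our normalizations of Hodge--Tate weights, tame types and the inertial local Langlands correspondence are those of \cite{BHHMS,Chan}.

Twisting $\rho$ by a crystalline character, and all representations of $G$ by the corresponding character, affects neither lattices nor genericity. We therefore assume that
\[\lambda_j=(\ell_j,0),\qquad \ell_j\ge1,\qquad \ell=\max_j\ell_j .\]
We put $V=\bigotimes_j(\Sym^{\ell_j-1})^{(j)}$, where $(j)$ indicates the embedding through which $G$ acts. Thus $\sigma(\lambda,\tau)=\sigma(\tau)\otimes V$.

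\section{Representation theory results}
\subsection{Notation and background}
For $\mu\in(\Z^2)^\J$ put $\ov\mu=(\mu_{j,1}-\mu_{j,2})_j\in\Z^\J$. Let $\eta=(1,0)_j$, and let $\Lambda_R$ be the root lattice. The Weyl group $\underline W=\{1,\ww\}^\J$ acts on $\Z^\J$ by changes of sign. We write $\mathbf e_j$ for the standard basis of $\Z^\J$, and $|a|=\sum_j|a_j|$.

We call $\mu$ \emph{$N$-deep}, and the Serre weight $F(\mu)$ \emph{$N$-generic}, if $N\le\ov\mu_j\le p-2-N$ for all $j$. A presentation $\tau\cong\tau(s,\mu)$ of a tame type is \emph{$N$-deep} if $\mu-\eta$ is $N$-deep, and $\tau$ is \emph{$N$-generic} if it has such a presentation. We call $\rb$ $N$-generic if $\rb^{\rm ss}|_{I_K}$ is the reduction of an $N$-generic type.

The extension graph \cite[\S2.4]{BHHMS} is an injective map $\omega\mapsto F(\ft_\mu(\omega))$, defined for $\omega\in\Z^\J$ with $0\le\ov\mu_j+\omega_j\le p-2$. The weight is $N$-generic exactly when $N\le\ov\mu_j+\omega_j\le p-2-N$ for all $j$. We use the following facts.
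\begin{enumerate}[label=(F\arabic*)]
\item We have $\ft_{\mu+\beta}(\omega)=\ft_\mu(\omega+\ov\beta)$ for $\beta\in\Lambda_R$. If $F(\ft_\mu(\omega))$ is $(\ell-1)$-generic, then
\[F(\ft_\mu(\omega))\otimes\ov V\cong\bigoplus_\xi F(\ft_{\mu+\xi}(\omega)),\]
where $\xi$ runs over the weights of $V$. Both statements follow from the definition of $\ft_\mu$ and the Clebsch--Gordan formula.
\item For distinct $2$-generic weights, $\Ext^1_{G/Z_1}(F(\ft_\mu(\omega)),F(\ft_\mu(\omega')))\ne0$ if and only if $|\omega-\omega'|=1$. See \cite[Lemma 2.4.6]{BHHMS} for $\GL_2(k)$, and \cite[Corollary 5.6]{BP} and \cite[Proposition 2.21]{Hu} for the passage to $G/Z_1$. We call such weights \emph{adjacent}.
\item If $\nu\in\eta+\Lambda_R$ and $\tau=\tau(sw^{-1},\mu-sw^{-1}\nu)$ is a $1$-deep presentation, then the constituents of $\ov\sigma(\tau)$ are the $F(\ft_{\mu-\eta}(sw^{-1}(\omega-\ov\nu)))$ for $\omega\in\{0,1\}^\J$, each occurring once \cite[Proposition 2.4.3]{BHHMS}.
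\item The projective cover of a $1$-generic weight over $\F[\GL_2(k)]$ has dimension $(2p)^f$ \cite[\S3]{BP}.
\end{enumerate}

Fix $(s,\mu)$ and put $\kappa_a=F(\ft_{\mu-\eta}(sa))$. For $w\in\underline W$ and $\nu_j=(m_j,n_j)\in\Z^2$ with $m_j+n_j=\ell_j$, define
\[\tau_{w,\nu}=\tau(sw^{-1},\mu-sw^{-1}\nu),\qquad B=\prod_jB_j,\qquad
B_j=\begin{cases}[1-2m_j,\,2n_j]\cap\Z&\text{if }w_j=1,\\ [-2n_j,\,2m_j-1]\cap\Z&\text{if }w_j=\ww.\end{cases}\]
Every set of $2\ell_j$ consecutive integers is $B_j$ for exactly one pair $(w_j,\nu_j)$. Any presentation of a tame type has the form $\tau_{w,\nu}$ for some $(s,\mu)$, as one sees by taking $w=1$ and $\nu=\lambda$.

\begin{lemma}\label{box}
Suppose that the presentation $\tau=\tau_{w,\nu}$ is $M$-deep with $M\ge\ell$. Then the constituents of $\ov\sigma(\lambda,\tau)$ are the $\kappa_a$ for $a\in B$. They occur once each and are $(M-\ell)$-generic. If $a,a+2\mathbf e_j\in B$, then $\kappa_a$ and $\kappa_{a+2\mathbf e_j}$ lie in $\delta\otimes\ov V$ for the same $\delta\in\JH(\ov\sigma(\tau))$, and they come from consecutive Clebsch--Gordan summands of the $j$th factor.
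\end{lemma}
\begin{proof}
Put $\mu^-=\mu-s(\lambda-\eta)$ and apply (F3) with $\mu^-$ and $\nu-w(\lambda-\eta)$. The constituents of $\ov\sigma(\tau)$ are the $(M-1)$-generic weights $\delta_c=F(\ft_{\mu^--\eta}(sc))$, where each $c_j$ is one of the two largest elements of $B_j$. By (F1), $\delta_c\otimes\ov V=\bigoplus_i\kappa_{c-2i}$, the sum being over $i\in\Z^\J$ with $0\le i_j<\ell_j$. Each point of $B$ arises once.
\end{proof}

\begin{lemma}\label{types}
Suppose that $\mu-\eta$ is $(3\ell+1)$-deep, and let $b\in\{0,1\}^\J$.
\begin{enumerate}[label=(\roman*)]
\item If $b\in B$, then all $m_j,n_j\ge0$, and the presentation $\tau_{w,\nu}$ is $(2\ell+1)$-deep.
\item A non-scalar tame type $\tau$ with $\kappa_b\in\JH(\ov\sigma(\lambda,\tau))$ is isomorphic to some $\tau_{w,\nu}$ with $b\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition of $B_j$. There are $n=\prod_j2\ell_j$ boxes containing $b$, and by Lemma \ref{box} they give $n$ distinct types as in (ii). Let $P$ be the projective cover of $\kappa_b$ over $\F[\GL_2(k)]$. The projective module $P\otimes\ov V^*$ has dimension $nq$ by (F4). It lifts to characteristic zero, and the lift contains $\sigma(\tau)$ with multiplicity $[\ov\sigma(\lambda,\tau):\kappa_b]$. Now $\dim\sigma(\tau)\ge q-1$, and $(n+1)(q-1)>nq$ because $n\le(p-2)^f<q-1$. So there is no further type.
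\end{proof}

\subsection{Main result}
\begin{theorem}\label{lattices}
Let $\tau$ be $(\ell+3)$-generic. Label the constituents of $\ov\sigma(\lambda,\tau)$ by any presentation as in Lemma \ref{box}, and fix $o\in B$. There are $\OO$-lattices $\sigma_a$ in $\sigma(\lambda,\tau)$, for $a\in B$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The cosocle of $\sigma_a$ is $\kappa_a$, and $\sigma_o\subset\sigma_a$ is saturated, meaning that $\sigma_o\not\subset\varpi_E\sigma_a$.
\item Every lattice $L$ equals $\sum_ac_a\sigma_a$, where $c_a\OO=\{c\in E:c\sigma_a\subset L\}$.
\item If $|a-a'|=1$ and $|a'-o|>|a-o|$, then $p\sigma_{a'}\subset\sigma_a\subset\sigma_{a'}$. The constituents of $\sigma_{a'}/\sigma_a$ are the $\kappa_c$ with $|c-a'|<|c-a|$, and those of $\sigma_a/p\sigma_{a'}$ are the other $\kappa_c$.
\end{enumerate}
\end{theorem}
A lattice with cosocle $\kappa_a$ is unique up to homothety by (ii), so (i) determines the $\sigma_a$ up to a common scalar.

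\subsection{Preliminary lemmas}
In this subsection the presentation of $\tau$ is $(\ell+2)$-deep, so that all constituents are $2$-generic. The type $\sigma(\tau)$ is defined over the unramified field $W(\F)[1/p]$ \cite[\S3.1]{EGS}, and we work over $\OO_0=W(\F)$. Choose a lattice $L_\tau$ in $\sigma(\tau)$ and put $L^\circ=L_\tau\otimes V^\circ$, where $V^\circ$ is the standard lattice in $V$. The representation $\sigma=L^\circ[1/p]$ is absolutely irreducible: the first congruence subgroup spans $1\otimes\End(V)$ by Zariski density, and $\sigma(\tau)$ is absolutely irreducible.

We recall the structure of the image $\Lambda$ of $\OO_0[G]$ in $\End(L^\circ)$, following \cite{Ple}. Its semisimple quotient is $\prod_a\End_\F(\kappa_a)$. Lift the identities of the factors to orthogonal idempotents $e_a\in\Lambda$ with sum $1$, and put $Y_a=e_aL^\circ$. Multiplicity one gives $Y_a/pY_a\cong\kappa_a$, so $e_a\Lambda e_a=\End(Y_a)$ by Nakayama's lemma. The bimodule $e_b\Lambda e_a$ is nonzero, so
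\[e_b\Lambda e_a=p^{\epsilon(a,b)}\Hom(Y_a,Y_b)\]
for an integer $\epsilon(a,b)\ge0$. These integers satisfy the triangle inequality. For $a\neq b$ we have $\epsilon(a,b)+\epsilon(b,a)\ge1$, since $e_a\Lambda e_b\Lambda e_a$ lies in the radical. Hence
\[D(a,b)=\epsilon(a,b)+\epsilon(b,a)\]
is an integer-valued metric on $B$.

The lattices in $\sigma$ are the modules $L=\bigoplus_ap^{n_a(L)}Y_a$ with $n_b(L)\le n_a(L)+\epsilon(a,b)$ for all $a,b$. For $L\subset L'$ we have $[L'/L:\kappa_a]=n_a(L)-n_a(L')$. The lattice $L_a=\Lambda Y_a$ has coordinates $n_b(L_a)=\epsilon(a,b)$ and cosocle $\kappa_a$. It follows that
\begin{equation}\label{max}
L=\sum_ap^{n_a(L)}L_a,\qquad \epsilon(a,b)=\max_L\,\bigl(n_b(L)-n_a(L)\bigr).
\end{equation}

\begin{lemma}\label{symmetry}
There is $h\in\Z^B$ with $\epsilon(a,b)=\frac12\bigl(D(a,b)+h_b-h_a\bigr)$ for all $a,b$.
\end{lemma}
\begin{proof}
A matrix over a field is conjugate to its transpose. Comparing characters, we see that $\sigma$ and each $\kappa_a$ are isomorphic to their duals twisted by $g\mapsto{}^tg^{-1}$. So $\sigma$ has a nondegenerate bilinear form with $\langle gx,y\rangle=\langle x,{}^tgy\rangle$. Taking dual lattices is a bijection $L\mapsto L^\sharp$ on lattices, and for $L\subset L'$ the quotients $L'/L$ and $L^\sharp/L'^\sharp$ have the same constituents with the same multiplicities. Thus $h=n(L)+n(L^\sharp)$ is independent of $L$. By \eqref{max}, $\epsilon(a,b)=h_b-h_a+\epsilon(b,a)$.
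\end{proof}

\begin{lemma}\label{paths}
Any $a,b\in B$ are joined by a path $a=a^0,\dots,a^i=b$ in $B$, with consecutive points adjacent, such that $D(a,b)=\sum_lD(a^{l-1},a^l)$. In particular $D(a,b)\ge i\ge|a-b|$.
\end{lemma}
\begin{proof}
By induction on $D(a,b)$, it suffices to show that $a\ne b$ are adjacent if $D(a,b)<D(a,c)+D(c,b)$ for all $c\ne a,b$. By Lemma \ref{symmetry}, the same strict inequalities hold for $\epsilon$. Comparing coordinates, we find that
\[L_a\Big/\Bigl(pL_a+\sum_{c\ne a,b}p^{\epsilon(a,c)}L_c\Bigr)\]
has exactly the two constituents $\kappa_a$ and $\kappa_b$. It is killed by $p$ and has cosocle $\kappa_a$, so it is a non-split extension over $\F$. The pro-$p$ group $Z_1$ acts on it by a character, hence trivially. Now apply (F2).
\end{proof}

\begin{lemma}\label{lie}
If $a,b\in B$ and $b=a\pm2\mathbf e_j$, then $\epsilon(a,b)\le1$.
\end{lemma}
\begin{proof}
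Suppose that $\epsilon(a,b)\ge2$. For $X\in M_2(\OO_K)$, the element $1+pX$ acts trivially on $L_\tau$. On $V^\circ$ it acts as $1+pX_V$ modulo $p^2$, where $X_V$ is the Lie algebra action. Since $e_b\Lambda e_a\subset p^2\End(L^\circ)$, the operator $e_b(1\otimes X_V)e_a$ is zero on $L^\circ/p$. As $k\otimes_{\F_p}\F=\F^\J$, the same holds for $X\in\mathfrak{sl}_2(\F)$ acting on the $j$th factor of $\ov V$ alone.

Pass to the subquotient $\delta\otimes\ov V$ of Lemma \ref{box}. Its $j$th factor is $T=\Sym^r\otimes\Sym^{\ell_j-1}$ for some $r<p$. We conclude that the action of $1\otimes\mathfrak{sl}_2$ on $T$ has zero component from some Clebsch--Gordan summand $\Sym^n$ to a neighbouring summand $\Sym^{n\pm2}$.

This action is an $\SL_2$-equivariant map $\Sym^2\otimes T\to T$. By the Clebsch--Gordan formula, it sends each summand $\Sym^i$ into the sum of those of degrees $i-2$, $i$ and $i+2$. Therefore $\bigoplus_{i\le n}\Sym^i$ (for the sign $+$) or $\bigoplus_{i\ge n}\Sym^i$ (for the sign $-$) is stable under $1\otimes\mathfrak{sl}_2$. It is also stable under the diagonal $\mathfrak{sl}_2$. This is impossible, because it is a proper nonzero subspace and $T$ is irreducible under $\mathfrak{sl}_2\times\mathfrak{sl}_2$.
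\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{lattices}]
The constituents are $3$-generic. By (F2), $|a-b|$ is the distance in the graph of adjacent constituents, so the statement does not depend on the presentation. We use one which is $(\ell+3)$-deep. We claim that $D(a,b)=1$ whenever $a$ and $b$ are adjacent.

Suppose first that all $\ell_j\ge2$. Every edge of $B$ then lies on a segment $a,a+\mathbf e_j,a+2\mathbf e_j$ in $B$. By Lemma \ref{lie}, $D(a,a+2\mathbf e_j)\le2$. The path of Lemma \ref{paths} therefore has at most two edges. It must be this segment, and both edges have length one.

In general, let $V'$ be the tensor product of the standard representations at the embeddings with $\ell_j=1$, and let $\zeta$ be its highest weight. The previous paragraph applies to $\sigma'=\sigma\otimes V'=\sigma(\lambda+\zeta,\tau)$, since $\ell+3\ge\max(\ell,2)+2$. Write $n',\epsilon',D'$ for its invariants, relative to $L^\circ\otimes V'^\circ$. By (F1), $\kappa_a\otimes\ov V'$ contains $\kappa'_a=F(\ft_{\mu+\zeta-\eta}(sa))$. Since $\ov\sigma'$ is multiplicity free, $\kappa'_a$ occurs in no other $\kappa_c\otimes\ov V'$. So the $\kappa'_a$-coordinate of $L\otimes V'^\circ$ is $n_a(L)$, for every lattice $L\subset\sigma$. By \eqref{max}, $D(a,b)\le D'(\kappa'_a,\kappa'_b)$. If $a,b$ are adjacent, then so are $\kappa'_a,\kappa'_b$, and the claim follows.

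The claim, the triangle inequality and Lemma \ref{paths} give $D(a,b)=|a-b|$ for all $a,b$. Put $\sigma_a=p^{-\epsilon(a,o)}L_a\otimes_{\OO_0}\OO$. The description of $\Lambda$ and of its lattices persists after extending scalars to $\OO$, with powers of $\varpi_E$ allowed as coefficients. This gives (i) and (ii). By Lemma \ref{symmetry}, the $c$-coordinate of $\sigma_a$ is $\frac12(|a-c|-|a-o|+h_c-h_o)$. In the situation of (iii), it exceeds that of $\sigma_{a'}$ by $\frac12(|a-c|-|a'-c|+1)$. This is $1$ if $c$ is nearer to $a'$, and $0$ otherwise.
\end{proof}

\section{Galois deformation rings}
\subsection{Notations}\label{rhobar}
Write $\rb^{\rm ss}|_{I_K}\cong\ov\tau(s,\mu)$, where $s_j=\ww$ exactly when $j=0$ and $\rb$ is irreducible. If $\rb$ is reducible, we arrange that $\omega_f^{\sum_j\mu_{j,1}p^j}$ is the restriction of a subrepresentation of $\rb$. From now on we assume that
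\begin{equation}\label{generic}
\mu-\eta\text{ is $(3\ell+1)$-deep.}
\end{equation}
This can be achieved if $\rb$ is $(3\ell+2)$-generic \cite[Propositions 2.2.15 and 2.2.16]{LLHL}. The symbols $\kappa_a$ and $\tau_{w,\nu}$ now refer to this pair $(s,\mu)$.

Let $K_\infty$ be obtained from $K$ by adjoining compatible $p$-power roots of $-p$. Representations of $G_{K_\infty}$ correspond contravariantly to \'etale $\varphi$-modules in a variable $v$, with $\varphi(v)=v^p$. Such a module has $f$ partial Frobenius maps $\phi^{(i)}$, and we write $\Phi_j$ for the matrix of $\phi^{(f-1-j)}$. With this labelling, $\Phi_j$ corresponds to the $j$th embedding. We identify $1$ and $\ww$ with permutation matrices, and write $v^{(m,n)}=\diag(v^m,v^n)$.

\begin{proposition}[{\cite[Propositions 3.1 and 3.2]{Le}; see also \cite[\S4]{Wang}}]\label{weights}
The \'etale $\varphi$-module of $\rb$ has a basis in which
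\[\Phi_j=\ov U_js_j^{-1}v^{\mu_j},\qquad \ov U_j=\mat{\ov\alpha_j}{0}{\gamma_j}{\ov\beta_j}\in\GL_2(\F).\]
The set of Serre weights of $\rb$ defined in \cite{BDJ} is
\[W(\rb)=\{\kappa_b: b\in\{0,1\}^\J,\ \gamma_j=0\text{ whenever }b_j=1\}.\]
\end{proposition}

Let $R^\square$ be the framed deformation ring of $\rb$. Let $R^{\lambda,\tau}$ be its reduced $\OO$-flat quotient parametrizing potentially crystalline lifts of type $(\lambda,\tau)$ \cite{Kis08}. A \emph{point} of $R^{\lambda,\tau}$ is a homomorphism to the ring of integers $\OO'$ of a finite extension of $E$. An element of $R^{\lambda,\tau}[1/p]$ which vanishes at all points is zero.

\subsection{Kisin modules}
Fix $\tau=\tau_{w,\nu}$ such that $B$ contains a point $b$ with $\kappa_b\in W(\rb)$. Put $s'=sw^{-1}$ and $\mu'=\mu-sw^{-1}\nu$. This presentation is $(2\ell+1)$-deep by Lemma \ref{types}, and in particular $(\ell+2)$-deep. Suppose that $R=R^{\lambda,\tau}$ is nonzero.

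Let $S$ be a complete Noetherian local $\OO$-algebra with residue field $\F$, and put $t=v+p$. In an eigenbasis, a Breuil--Kisin module over $S$ of type $\tau$ and height at most $\ell$ is a tuple $(A_j)_{j\in\J}$ such that $A_j$ and $t^\ell A_j^{-1}$ lie in $M_2(S[[v]])$ and are upper triangular modulo $v$. The eigenbasis is a \emph{gauge basis} if
\begin{equation}\label{gauge}
A_j=U_jw_j^{-1}t^{\nu_j},\qquad U_j\in\GL_2(S[t^{-1}])\text{ lower triangular modulo }t^{-1}.
\end{equation}
The $A_j$ are then polynomials in $v$. We use the following general results; see also \cite[\S3]{Wang} for a summary in rank two.

\begin{enumerate}[label=(K\arabic*)]
\item The associated \'etale $\varphi$-module has matrices $\Phi_j=A_js_j'^{-1}v^{\mu'_j}$, and it determines the Breuil--Kisin module \cite[Propositions 5.4.2 and 5.4.3]{LLHLM23}. (For complete $S$, pass to the limit over Artinian quotients.)
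\item A Breuil--Kisin module has a gauge basis if its reduction to $\F$ has one. The gauge basis is unique up to scaling, which multiplies each $A_j$ on both sides by diagonal matrices in $\GL_2(S)$ \cite[Proposition 5.2.7]{LLHLM23}.
\item The universal lift over $R$, restricted to $G_{K_\infty}$, comes from a Breuil--Kisin module $\fM$ with $\det A_j\in R[[v]]^\times t^{\ell_j}$ \cite[Proposition 7.2.3]{LLHLM23}. At each point, $\fM$ specializes to the Breuil--Kisin module of the lift. The elementary divisors of $A_j$ at $v=-p$ are then $t^{\ell_j}$ and $1$, so $A_j(-p)\ne0$.
\item Suppose that $\lambda=\eta$, so that there is no monodromy condition, and that $\fM$ has a gauge basis. Let $R_{\rm g}$ be the completed local ring, at the reduction of $(A_j)$, of the scheme of tuples \eqref{gauge} that are polynomial in $v$, upper triangular modulo $v$, and of determinant a unit times $t$. Then $R[[X_1,\dots,X_{2f}]]\cong R_{\rm g}[[Y_1,\dots,Y_4]]$, and the matrices on the two sides agree up to scaling \cite[Theorem 5.3.3 and Proposition 7.2.3]{LLHLM23}; compare \cite[\S3.2]{Le}.
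\item At each point of $R$, with $\fM$ in a gauge basis, there are matrices $\N_j$ of meromorphic functions on the disc $|v|\le|p|$ such that
\begin{equation}\label{horizontal}
\N_j\Phi_j=v\Phi_j'+p\,\Phi_j\,\varphi(\N_{j+1}).
\end{equation}
Their only possible poles are at $0$ and $-p$, and the pole at $-p$ is at most simple. Here and below, a prime on a matrix denotes $d/dv$.
\end{enumerate}

Statement (K5) is Kisin's theorem \cite[Corollary 1.3.15]{Kis06}. Indeed, divide his operator $N_\nabla$ by a suitable constant multiple of $\prod_{i\ge0}\varphi^i(t/p)$, whose only zero in the disc is a simple zero at $-p$. The result is a derivation $\nabla$ over $v\,d/dv$ that commutes with the descent datum and satisfies $\nabla\phi=p\phi\nabla$. The basis in (K1) is obtained from the eigenbasis by reordering and multiplying by fractional powers of $v$, and $-\N_j$ is the matrix of $\nabla$ in that basis.

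\begin{lemma}\label{transport}
Suppose that $S$ is an $\F$-algebra and that $b\in B\cap\{0,1\}^\J$. For $\alpha_j,\beta_j\in S^\times$ and $z_j\in S$, put
\[U_j=\mat{\alpha_j}{0}{z_j}{\beta_j}\ \text{ if }b_j=0,\qquad U_j=\mat{\alpha_j}{z_jv^{-1}}{0}{\beta_j}\ \text{ if }b_j=1.\]
Then $A_j=U_jw_j^{-1}v^{\nu_j}$ defines a Breuil--Kisin module of type $\tau$ and height at most $\ell$, in a gauge basis. Its \'etale $\varphi$-module has matrices $U_js_j^{-1}v^{\mu_j}$, which do not involve $\lambda$, $w$ or $\nu$.
\end{lemma}
\begin{proof}
We drop the index $j$. For $(w,b)=(1,0),(1,1),(\ww,0),(\ww,1)$ respectively, $A$ is
\[\mat{\alpha v^m}{0}{zv^m}{\beta v^n},\quad\mat{\alpha v^m}{zv^{n-1}}{0}{\beta v^n},\quad\mat{0}{\alpha v^n}{\beta v^m}{zv^n},\quad\mat{zv^{m-1}}{\alpha v^n}{\beta v^m}{0}.\]
The condition $b_j\in B_j$ gives $m,n\ge0$, together with $n\ge1$ in the second case and $m\ge1$ in the others. So $A$ is polynomial and upper triangular modulo $v$. The same holds for its adjugate, and $\det A=\pm\alpha\beta v^{\ell_j}$. Finally, $s'^{-1}v^{\mu'}=v^{-\nu}ws^{-1}v^\mu$, so the last assertion follows from (K1).
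\end{proof}

The lemma applies to the matrices $\ov U_j$ of Proposition \ref{weights}. By (K1) and (K2), $\fM$ therefore has a gauge basis, which we fix. Then $\det U_j\in R^\times$, because $R$ is reduced.

\begin{definition}\label{defxy}
Let $x_j\in R$ be the coefficient of $t^{-1}$ in $(U_j)_{12}$, and let $y_j\in R$ be the constant term of $(U_j)_{21}$.
\end{definition}
If $w_j=1$, these are the coefficients of $v^{n_j-1}$ in $(A_j)_{12}$ and of $v^{m_j}$ in $(A_j)_{21}$. If $w_j=\ww$, they are the coefficients of $v^{m_j-1}$ in $(A_j)_{11}$ and of $v^{n_j}$ in $(A_j)_{22}$. By (K2), they are well defined up to units.

\subsection{Galois deformation ring}
For $b\in\{0,1\}^\J$, let $\tau_b$ be the type attached to the Hodge--Tate weights $\eta$, to $w=1$, and to $\nu_j=(1-b_j,b_j)$. Put $R_b=R^{\eta,\tau_b}$. The box of $(\eta,\tau_b)$ contains $b$, so $\kappa_b\in\JH(\ov\sigma(\tau_b))$.

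\begin{theorem}\label{xy}
\begin{enumerate}[label=(\roman*)]
\item If $\{0,1\}\subset B_j$, then $x_jy_j\in pR^\times$.
\item Let $b\in B$ satisfy $\kappa_b\in W(\rb)$ and $R_b\ne0$. Then $\ov R_b$ is a domain. For each $j$ it contains an element $z_j\ne0$ whose image in $\ov R\otimes_{R^\square}\ov R_b$ is a unit multiple of $y_j$ if $b_j=0$, and of $x_j$ if $b_j=1$.
\end{enumerate}
\end{theorem}

We first construct the connection over $R$. Put $z=v/p$ and $u=1+z=t/p$, and let $R\langle z\rangle=R\langle u\rangle$ be the $p$-adic completion of $R[z]$.

\begin{lemma}\label{connection}
There are $c_j\in R^2$ and $C_j\in M_2(R\langle z\rangle)$, with
\[c_j\equiv s_j'^{-1}\mu'_j\pmod p,\qquad C_j\equiv\diag(c_j)\pmod{p^{\ell+2}},\]
such that the matrix
\begin{equation}\label{N}
\N_j=(vA_j'+A_jC_j)A_j^{-1}\in u^{-\ell_j}M_2(R\langle u\rangle[1/p])
\end{equation}
has at most a simple pole at $u=0$.
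\end{lemma}
\begin{proof}
Let $\mathfrak C$ be the module of tuples $C=(C_j)$ in $M_2(R\langle z\rangle)$ with every $C_j(0)$ diagonal. For $C\in\mathfrak C$, define $\N_j$ by \eqref{N}, and put
\begin{equation}\label{Psi}
\Psi(C)_j=s_j'^{-1}\Bigl(\diag(\mu'_j)+p\,v^{\mu'_j}\varphi(\N_{j+1})v^{-\mu'_j}\Bigr)s'_j.
\end{equation}
Since $\det A_j$ is a unit times $p^{\ell_j}(1+z)^{\ell_j}$, we have $\N_j\in p^{-\ell}M_2(R[[z]])$. Moreover, $\N_j(0)=A_j(0)C_j(0)A_j(0)^{-1}$ is upper triangular, with the same diagonal as $C_j(0)$.

Put $g=\ov{\mu'}_j$, so that $2\ell+2\le g\le p-2\ell-2$. As $\varphi(z)=p^{p-1}z^p$, the map $\varphi$ sends $R[[z]]$ into $R\langle z\rangle$. Consider the second term in the bracket in \eqref{Psi}. Its value at $0$ is a diagonal matrix over $pR$. After subtracting this value, its diagonal, upper and lower entries are divisible by $p^{p-\ell}z$, $p^{g+1-\ell}z$ and $p^{p-g-\ell}z$ respectively. Thus
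\[\Psi(C)_j\in\diag(s_j'^{-1}\mu'_j+pR^2)+p^{\ell+2}zM_2(R\langle z\rangle).\]
So $\Psi$ is an affine map of $\mathfrak C$ whose linear part is divisible by $p$. It has a unique fixed point $C$ in $\mathfrak C[1/p]$. This fixed point lies in $\mathfrak C$ and satisfies the required congruences. The same argument applies over $\OO'$ at any point of $R$.

At such a point, take the matrices $\N_j$ of (K5), and define $C_j$ from them by the right-hand side of \eqref{Psi}. Equation \eqref{horizontal} is then equivalent to \eqref{N}. Since $A_j(0)$ is invertible over $\OO'[1/p]$, the matrices $\N_j$ and $C_j$ have poles of the same order at $v=0$. A pole of order $i\ge1$ for $\N_{j+1}$ would give one of order at least $pi-g>i$ for $C_j$. Taking $i$ maximal, we see that there are no poles at $0$. The regularity of $C_j$ then forces $\N_{j+1}(0)$ to be upper triangular.

Hence $\N_j\in M_2(\OO'[[z]][1/p])$, and $(C_j)$ is a fixed point of $\Psi$ in $\mathfrak C[1/p]$ over $\OO'$. By uniqueness, it is the specialization of our $C$. So the coefficients of $u^{-i}$ in \eqref{N}, for $i\ge2$, vanish at every point of $R$, and they are zero.
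\end{proof}

\begin{proof}[Proof of Theorem \ref{xy}]
(i) We drop the index $j$ from $A,U,C,\N,c,w,\nu,m,n,x,y$, and write $c=(c_1,c_2)$. Let $Q$ be the coefficient of $u^{-1}$ in $\N$. Since $\N A=vA'+AC$ has no pole, $QA(-p)=0$. By (K3), $A(-p)$ is nonzero at every point of $R$. Hence
\begin{equation}\label{det}
\det Q=0.
\end{equation}

We compute $Q$ modulo $p^2$. Put $\N^0=(vA'+A\diag(c))A^{-1}$. By Lemma \ref{connection},
\begin{equation}\label{error}
\N-\N^0=A(C-\diag(c))A^{-1}\in p^2u^{-\ell_j}M_2(R\langle u\rangle).
\end{equation}
Put $\theta=w^{-1}(c+\nu)$ and $d=\theta_1-\theta_2$. Then $d\equiv\pm\ov\mu_j\pmod p$, so $d+i$ is a unit for $|i|\le\ell$, by \eqref{generic}. Substituting \eqref{gauge} and $v=t-p$ gives
\[\N^0U=(t-p)U'+U\diag\bigl(\theta-pt^{-1}w^{-1}\nu\bigr).\]
In particular $\N^0=\sum_{i\ge0}P_it^{-i}$ is a polynomial in $t^{-1}$ with coefficients $P_i\in M_2(R)$. Let $\alpha,\beta\in R^\times$ be the diagonal entries of the constant term of $U$. Comparing the constant terms, and then the upper right entries of the coefficients of $t^{-1}$, we get
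\[P_0=\mat{\theta_1}{0}{d\,y/\alpha}{\theta_2},\qquad (P_1)_{12}=-(d+1)\,x/\beta.\]

Since $\N$ has at most a simple pole, \eqref{error} shows that $P_1/p\equiv Q$ and that $P_i/p^i\equiv0$ for $i\ge2$, modulo $p^2M_2(R)$. Evaluating at $v=0$, that is, at $t=p$, gives $\N^0(0)\equiv P_0+Q$. But $\N^0(0)=A(0)\diag(c)A(0)^{-1}$ is upper triangular with diagonal $c$. We read off $Q_{12}$ from $P_1$, and the other three entries from $\N^0(0)-P_0$:
\[Q\equiv\mat{c_1-\theta_1}{-(d+1)\,x/(p\beta)}{-d\,y/\alpha}{c_2-\theta_2}\pmod{p^2M_2(R)}.\]
Multiplying \eqref{det} by $p$, we obtain, modulo $p^2R$,
\[\frac{d(d+1)}{\alpha\beta}\,xy\equiv p\,(c_1-\theta_1)(c_2-\theta_2)=\begin{cases}p\,mn&\text{if }w=1,\\-p\,(d+m)(d-n)&\text{if }w=\ww.\end{cases}\]
If $w=1$, the condition $\{0,1\}\subset B_j$ says that $m,n\ge1$. So in both cases the right-hand side is $p$ times a unit.

(ii) Apply the preceding subsection to $(\eta,\tau_b)$. The tuples in (K4) are those with
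\[A_j=\mat{\alpha_jt}{0}{z_jv}{\beta_j}\ \text{ if }b_j=0,\qquad A_j=\mat{\alpha_j}{z_j}{0}{\beta_jt}\ \text{ if }b_j=1,\]
where $\alpha_j,\beta_j$ are units and $z_j$ is arbitrary. They form the smooth scheme $(\mathbb G_m^2\times\mathbb A^1)^\J$. By (K4), $\ov R_b$ is a domain, and the coefficient $z_j$ is nonzero in it.

Let $S=\ov R\otimes_{R^\square}\ov R_b$, a common quotient of $R$ and $R_b$. Over $S$, these matrices have the form given in Lemma \ref{transport} for $(\eta,\tau_b)$. Apply that lemma again, with the same $U_j$, to $(\lambda,\tau)$. We get a Breuil--Kisin module of type $\tau$, in a gauge basis, whose \'etale $\varphi$-module is that of the universal lift over $S$. By (K1), it is $\fM\otimes_RS$. By (K2), its matrices agree with those of $\fM$ up to scaling, and the assertion follows from Definition \ref{defxy}.
\end{proof}

\section{Patching functor}
\subsection{Abstract patching functor}
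Let $R_\infty$ be a complete Noetherian local $R^\square$-algebra which is flat over $R^\square$. By a \emph{patching functor} we mean an exact $\OO$-linear functor $M_\infty$, from continuous representations of $G$ on finite $\OO$-modules to finite $R_\infty$-modules, with the following properties for all regular $\lambda'$ and tame $\tau'$ (compare \cite[\S6]{EGS}).
\begin{enumerate}[label=(P\arabic*)]
\item If $L$ is a lattice in $\sigma(\lambda',\tau')$, then $R^\square$ acts on $M_\infty(L)$ through $R^{\lambda',\tau'}$.
\item If $\kappa\in\JH(\ov\sigma(\lambda',\tau'))$, then $M_\infty(\kappa)$ is zero or maximal Cohen--Macaulay over $R_\infty\otimes_{R^\square}\ov R^{\lambda',\tau'}$.
\item If $\kappa$ is a Serre weight not in $W(\rb)$, then $M_\infty(\kappa)=0$.
\end{enumerate}
Exactness implies that $M_\infty(L)$ is $p$-torsion free for a lattice $L$. We make no minimality assumption.

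\subsection{Global setup}\label{global}
We keep the global setting and normalizations of \cite[\S\S4.2 and 5.3]{Chan}, which we summarize. The extension $F/F^+$ is a CM extension, unramified at all finite places. The prime $p$ is unramified in $F^+$, and the places above it split in $F$. We use a unitary group in two variables over $F^+$ which is compact at infinity and quasi-split at all finite places. The representation $\ov r$ is automorphic and ramifies only at split places. The group $\ov r(G_{F(\zeta_p)})$ is adequate, and $\zeta_p$ does not lie in the field cut out by $\operatorname{ad}\ov r$.

Fix a place $\wp\mid p$ with $F_\wp=K$, and a level away from $\wp$, made sufficiently small at an auxiliary place. At the other places above $p$, and at the ramified places, fix lattices in types as coefficients. Let $\widetilde H$ be the $p$-adic completion of the resulting space of algebraic automorphic forms of infinite level at $\wp$, localized at $\ov r$. Let $r\colon G_F\to\GL_2(\OO)$ be the Galois representation of an eigenform, and let $\mathfrak p$ be the corresponding prime of the unramified Hecke algebra. Put $\rho=r|_{G_K}$.

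The Taylor--Wiles--Kisin method gives a patching functor; see \cite[\S\S2 and 4]{CEG} and \cite[Appendix A]{LLHLM23}. The ring $R_\infty$ is a power series ring over the completed tensor product of $R^\square$ with $\OO$-flat deformation rings at the other places. Property (P3) holds because $M_\infty(\kappa)\neq0$ forces $\rb$ to have a crystalline lift of weight $\kappa$, and then $\kappa\in W(\rb)$ by \cite{GLS}.

The construction identifies the patched module, modulo the augmentation ideal, with the dual of completed cohomology, compatibly with the Hecke action. The representation $r$ therefore gives a homomorphism $R_\infty\to\OO$ whose restriction to $R^\square$ classifies $\rho$, together with isomorphisms
\begin{equation}\label{fibre}
\Hom_G(L,\widetilde H[\mathfrak p])\cong\Hom_{R_\infty}(M_\infty(L),\OO)
\end{equation}
that are functorial in the lattice $L$. This is the only global input that we use.

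\section{Breuil's lattice conjecture}
\subsection{Relations of patched modules of lattices}\label{relations}
Assume \eqref{generic}, and let $M_\infty$ be a patching functor. Let $\tau$ be an $(\ell+3)$-generic type such that $M_\infty(L)\ne0$ for some lattice $L$ in $\sigma(\lambda,\tau)$. Then $R=R^{\lambda,\tau}$ is nonzero. By Nakayama's lemma and (P3), some constituent of $\ov\sigma(\lambda,\tau)$ lies in $W(\rb)$. By Lemma \ref{types}, $\tau\cong\tau_{w,\nu}$ for a pair $(w,\nu)$ whose box $B$ labels these constituents. So the results of the previous sections apply.

Choose any $o\in B$ with $\kappa_o\in W(\rb)$, and let $\sigma_a$ be the lattices of Theorem \ref{lattices}. For $a\in B$, define
\[\varpi(a)=\prod_{j\,:\,o_j=0,\ a_j\ge1}y_j\ \cdot\prod_{j\,:\,o_j=1,\ a_j\le0}x_j\ \in R.\]
By Theorem \ref{xy}(i), $\varpi(a)$ divides a power of $p$.

\begin{lemma}\label{regular}
Let $X$ be a subquotient of finite length of a lattice in $\sigma(\lambda,\tau)$. If every constituent $\kappa_b$ of $X$ that lies in $W(\rb)$ has $b_j=0$, then $y_j$ is injective on $M_\infty(X)$. If every such constituent has $b_j=1$, then $x_j$ is injective on $M_\infty(X)$.
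\end{lemma}
\begin{proof}
By exactness and (P3), we may assume that $X=\kappa_b\in W(\rb)$ and $M_\infty(\kappa_b)\ne0$. By (P1), $R^\square$ acts on this module through $\ov R\otimes_{R^\square}\ov R_b$. By (P2), its associated primes are minimal primes of $R_\infty\otimes_{R^\square}\ov R_b$. This ring is flat over the domain $\ov R_b$, so these primes contain no nonzero element of $\ov R_b$. Now apply Theorem \ref{xy}(ii).
\end{proof}

\begin{proposition}\label{patched}
For every $a\in B$ we have $M_\infty(\sigma_o)=\varpi(a)M_\infty(\sigma_a)$.
\end{proposition}
\begin{proof}
We argue by induction on $|a-o|$, the case $a=o$ being trivial. Let $a'=a\pm\mathbf e_j\in B$ be farther from $o$ than $a$ is. Put $M=M_\infty(\sigma_a)$ and $M'=M_\infty(\sigma_{a'})$. By Theorem \ref{lattices}(iii), $pM'\subset M\subset M'$. The quotient $M'/M$ is built from the $M_\infty(\kappa_c)$ with $c_j$ on the side of $a'_j$, and $M/pM'$ is built from those with $c_j$ on the side of $a_j$.

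Suppose that $\{a_j,a'_j\}\ne\{0,1\}$. Since $o_j\in\{0,1\}$ lies on the side of $a_j$, both $0$ and $1$ do. So $\sigma_{a'}/\sigma_a$ has no constituent in $W(\rb)$, and $M=M'$. In this case $\varpi(a')=\varpi(a)$.

Suppose that $a_j=0$ and $a_j'=1$. Then $o_j=0$ and $\varpi(a')=y_j\varpi(a)$. The product $x_jy_j\in pR^\times$ kills both $M'/M$ and $M/pM'$. By Lemma \ref{regular}, $x_j$ is injective on the first module and $y_j$ is injective on the second. Hence
\[y_jM'\subset M,\qquad x_jM\subset pM'=x_jy_jM'.\]
As $x_j$ divides $p$, it is injective on $M'$, and so $M=y_jM'$. The case $a_j=1$, $a'_j=0$ is the same, with $x_j$ and $y_j$ exchanged.
\end{proof}

\subsection{Breuil's lattice conjecture}
Return to the setting of \S\ref{global}, and suppose that $\rho$ is potentially crystalline of type $(\lambda,\tau)$. Let $\iota\colon\sigma(\lambda,\tau)\to\widetilde H[\mathfrak p][1/p]$ be any $G$-equivariant embedding, for instance the one given by classical local-global compatibility. Put $\sigma^\circ(\lambda,\tau)=\iota^{-1}(\widetilde H[\mathfrak p])$. By \eqref{fibre}, the patched module of this lattice is nonzero, so \S\ref{relations} applies under the genericity assumptions made there. Let $\varpi_\rho(a)\in\OO$ be the value of $\varpi(a)$ at $\rho$.

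\begin{theorem}\label{main}
Assume that $\rb$ satisfies \eqref{generic} and that $\tau$ is $(\ell+3)$-generic. Then, up to homothety,
\[\sigma^\circ(\lambda,\tau)=\sum_{a\in B}\varpi_\rho(a)\,\sigma_a .\]
In particular, the homothety class of $\sigma^\circ(\lambda,\tau)$ depends only on $\rho\colon G_K\to\GL_2(\OO)$.
\end{theorem}
\begin{proof}
Put $H_a=\Hom_G(\sigma_a,\widetilde H[\mathfrak p])$, viewed inside $\Hom_G(\sigma(\lambda,\tau),\widetilde H[\mathfrak p][1/p])$. By Proposition \ref{patched}, multiplication by $\varpi(a)$ is an isomorphism $M_\infty(\sigma_a)\to M_\infty(\sigma_o)$. Its restriction to $M_\infty(\sigma_o)$ is multiplication by $\varpi(a)$. Applying \eqref{fibre}, we get an isomorphism $H_o\to H_a$ whose composite with the inclusion $H_a\subset H_o$ is multiplication by $\varpi_\rho(a)$. Thus $H_a=\varpi_\rho(a)H_o$.

Scale $\iota$ so that it lies in $H_o$ but not in $\varpi_EH_o$. For $c\in E$,
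\[c\sigma_a\subset\sigma^\circ(\lambda,\tau)\iff c\iota\in H_a\iff c\in\varpi_\rho(a)\OO .\]
The formula follows from Theorem \ref{lattices}(ii). By (K2) and (K3), the values of $x_j$ and $y_j$ at $\rho$ are, up to units, coefficients of the Frobenius of the Breuil--Kisin module of $\rho$ in any gauge basis. So the right-hand side involves only $\rho$.
\end{proof}

\begin{remark}
This is the formula of \cite[Theorem 5.3.2]{Chan}, with $\kappa_\circ=\kappa_o$. Our $x_j,y_j$ are the coefficients denoted there by $\mathbf b_0,\mathbf c_0$ if $w_j=1$, and by $\mathbf a_0,\mathbf d_0$ if $w_j=\ww$. If $\gamma_j\ne0$, then $o_j=0$ and $y_j$ is a unit, so the direction $j$ contributes nothing. Since $\iota$ is arbitrary, the theorem also applies after cutting down the eigenspace by Hecke operators at the auxiliary place, as is done there to obtain multiplicity one. Finally, $4\ell+1\ge3\ell+2$ and $5\ell+1\ge\ell+3$, so the hypotheses of that theorem imply ours.
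\end{remark}

\end{document}
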